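\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\newcommand{\hp}{\hat p}
\newcommand{\hatt}{\hat t}

\title[The maximum protection number for arbitrary weights]{The maximum protection number in simply generated trees with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The maximum protection number of a rooted tree is the largest distance from a vertex to its nearest leaf descendant. Heuberger, Selkirk and Wagner found its distribution in simply generated trees under an exponential moment condition. Kortchemski and Vetter obtained limit theorems for critical offspring distributions attracted to a stable law of index in $(1,2]$. We determine the asymptotic distribution for every weight sequence. In general it is a mixture, and it need not be tight under any centring, even for a critical offspring distribution. We give necessary and sufficient conditions for the known formulas. If outdegree $1$ is allowed, the double-exponential law holds exactly when the total weights satisfy $y_{n+1}/y_n=1/\rho+o(1/\log n)$. For a critical offspring variable $\xi$, the optimal moment condition is $\EE(\xi\sqrt{\log\xi})<\infty$ if outdegree $1$ is allowed, and $\EE(\xi\log\xi)<\infty$ if it is not. The proofs rest on a two-sided estimate for trees with prescribed outdegrees.
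\end{abstract}

\maketitle

\section{Introduction}

\subsection{Simply generated trees}

Fix nonnegative weights $w_0,w_1,\dots$ with $w_0>0$ and $w_j>0$ for some $j\ge2$. Following Meir and Moon~\cite{MM}, we give a plane tree the product of the weights $w_j$ over the outdegrees $j$ of its vertices. Let $y_n$ be the total weight of the trees with $n$ vertices, and let $T_n$ be one of them, chosen with probability proportional to its weight. Set
\[
D=\gcd\{j:w_j>0\},\qquad r=\min\{j\ge1:w_j>0\}.
\]
We only consider sizes with $y_n>0$. For large $n$ this means $n\equiv1\pmod D$.

Let $R$ be the radius of convergence of $\Phi(t)=\sum_jw_jt^j$. If $\tau\Phi'(\tau)=\Phi(\tau)<\infty$ has a solution $\tau\in(0,R]$, then that solution is unique. Otherwise we put $\tau=R$. Define
\[
p_j=\frac{w_j\tau^j}{\Phi(\tau)},\qquad \rho=\frac{\tau}{\Phi(\tau)},
\]
and let $\xi$ have distribution $p=(p_j)$. Then $\EE\xi\le1$, and $\rho$ is the radius of convergence of $\sum_n y_nx^n$. If $\rho>0$, then $T_n$ is a Bienaym\'e--Galton--Watson tree with offspring variable $\xi$, conditioned on its size. It is \emph{critical} if $\EE\xi=1$, and otherwise \emph{subcritical} with $\tau=R$. If $\rho=0$, then $p_0=1$. See Janson's survey~\cite{J} for these facts.

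\subsection{Protection numbers in trees}

The \emph{protection number} of a vertex is its distance to the nearest leaf among its descendants; for a leaf it is $0$. We write $X_n$ for the largest protection number in $T_n$.

Protected vertices were first counted by Cheon and Shapiro~\cite{CS}. The protection number of the root or of a random vertex was studied in~\cite{DJ,GGLS,HP}, and Maci\'a and Stufler~\cite{MS} recently proved convergence of its moments for all weight sequences.

Less is known about the maximum. For critical $\xi$ with finite variance, Devroye, Goh and Zhao~\cite{DGZ} found the first order of $X_n$, which is logarithmic if $w_1\ne0$ and doubly logarithmic if $w_1=0$. Heuberger, Selkirk and Wagner~\cite{HSW} determined the distribution when $\xi$ is critical and has an exponential moment. For $w_1\neq0$ they obtained a discrete double-exponential law and the mean up to $o(1)$. For $w_1=0$ they obtained a formula for the distribution function, and concentration on two values. They expected milder hypotheses to suffice.

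The most general result so far is due to Kortchemski and Vetter~\cite{KV}. They derive the double-exponential law and the two-point concentration from a general Poisson approximation, assuming that $\xi$ is critical and in the domain of attraction of a stable law of index in $(1,2]$.

It is natural to ask whether the results of~\cite{HSW} hold whenever $\rho>0$, or at least whenever $\xi$ is critical. We show that the two-point concentration does, and that the formulas do not. We characterise the families for which the formulas hold, and we give a replacement that is valid for all weights.

\subsection{Statement of results}

For a distribution $\pi$ on $\{0,1,2,\dots\}$ with mean at most $1$, set
\begin{equation}\label{eq:q}
q_0(\pi)=1,\qquad q_{k+1}(\pi)=\sum_{j\ge1}\pi_jq_k(\pi)^j,\qquad a_k(\pi)=q_k(\pi)-q_{k+1}(\pi).
\end{equation}
Thus $a_k(\pi)$ is the probability that the root of an unconditioned tree with offspring distribution $\pi$ has protection number $k$. Let $N_j$ be the number of vertices of outdegree $j$ in $T_n$, and let $\hp=(N_j/n)_{j\ge0}$. The first theorem needs no assumption on the weights.

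\begin{theorem}\label{thm:general}
For every $\varepsilon>0$ there is a constant $C$ with the following property. Let $X$ be the maximum protection number of a uniformly random plane tree with $n\ge2$ vertices, exactly $n\pi_j$ of which have outdegree $j$ for each $j$, and suppose that $\pi_0\ge\varepsilon$. If $h\ge1$ and
\[
\theta:=(1-\pi_0)^{h/4}+\frac{(\log n)^2}{n}\le\frac1C,
\]
then
\begin{equation}\label{eq:main}
\bigl|\log\PP(X\le h)+na_{h+1}(\pi)\bigr|\le C\theta\bigl(1+na_{h+1}(\pi)\bigr).
\end{equation}
Moreover, $\PP(X\le h)-\exp(-na_{h+1}(\pi))\to0$ as $n\to\infty$, uniformly in such $\pi$ and in all $h\ge1$. Consequently, every simply generated family satisfies
\begin{equation}\label{eq:mixture}
\sup_{h\ge1}\Bigl|\PP(X_n\le h)-\EE\exp\bigl(-na_{h+1}(\hp)\bigr)\Bigr|\to0.
\end{equation}
\end{theorem}

Now let $\rho>0$. Put $\ell_h=h$ if $r=1$, and $\ell_h=r^h$ if $r\ge2$. By Lemma~\ref{lem:root} below, there are constants $\kappa>0$ and $d>1$ with
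\[
a_{h+1}(p)\sim\kappa d^{-\ell_h}\qquad(h\to\infty).
\]
We have $d=1/p_1$ if $r=1$, and $\kappa=p_r^{-1/(r-1)}$ if $r\ge2$. These are the constants of~\cite{HSW}, where $\tau q_k(p)$ is called $\eta_k$. The remaining theorems decide when $\hp$ may be replaced by $p$ in~\eqref{eq:mixture}. We write $o_\PP(x_n)$ for a random variable whose ratio to $x_n$ tends to $0$ in probability.

\begin{theorem}\label{thm:unary}
Let $\rho>0$ and $w_1\ne0$. Then $\PP(X_n\le h)=\EE\exp(-\kappa n(N_1/n)^h)+o(1)$ uniformly in $h\ge1$. Furthermore, the following statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\PP(X_n\le h)=\exp(-\kappa nd^{-h})+o(1)$ uniformly in $h\ge1$.
\item With Euler's constant $\gamma$ and $\psi_d(x)=-\frac1{\log d}\sum_{k\ne0}\Gamma\bigl(-\frac{2k\pi i}{\log d}\bigr)e^{2k\pi ix}$,
\[
\EE X_n=\log_d(\kappa n)+\frac{\gamma}{\log d}+\frac12+\psi_d(\log_d(\kappa n))+o(1).
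\]
\item $N_1/n=p_1+o_\PP(1/\log n)$.
\item $y_{n+1}/y_n=1/\rho+o(1/\log n)$.
\end{enumerate}
\end{theorem}

Statements (i) and (ii) are the conclusions of~\cite[Theorem~1.1]{HSW}, so (iv) is the exact hypothesis for that theorem.

For $w_1=0$, call a sequence of pairs $(n,h)$ with $n\to\infty$ \emph{transitional} if $nd^{-r^h}$ stays between two positive constants. These are the sequences along which $\exp(-\kappa nd^{-r^h})$ stays away from $0$ and $1$.

\begin{theorem}\label{thm:nonunary}
Let $\rho>0$ and $w_1=0$. Put $m_n=\log_r\log_dn$, and let $h_n$ be the integer nearest to $m_n$, rounding down in case of a tie. Then $X_n\in\{h_n,h_n+1\}$ with high probability. If the distance from $m_n$ to the integers is bounded away from $0$, then $X_n=\lceil m_n\rceil$ with high probability. Furthermore, the following statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\PP(X_n\le h)=\exp(-\kappa nd^{-r^h})+o(1)$ along every transitional sequence.
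\item $N_0/n=p_0+o_\PP(1/\log n)$ along every transitional sequence.
\end{enumerate}
\end{theorem}

The next theorem gives conditions that can be read off from $p$. As usual, $\xi\log\xi$ and $\xi\sqrt{\log\xi}$ are $0$ when $\xi=0$.

\begin{theorem}\label{thm:sufficient}
Let $\rho>0$, and assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\EE\xi=1$ and $\EE(\xi\log\xi)<\infty$;
\item $\min_{2\le j\le K}j^{-1}\log(1/p_j)=o((\log K)^{-2})$ as $K\to\infty$.
\end{enumerate}
Then the equivalent statements of Theorem~\ref{thm:unary} or Theorem~\ref{thm:nonunary}, whichever applies, are true. Moreover,
\begin{equation}\label{eq:wide}
\PP(X_n\le h)=\exp\bigl(-\kappa nd^{-\ell_h}(1+o(1))+o(1)\bigr)
\end{equation}
whenever $n$ and $h$ both tend to infinity. If $w_1\ne0$, the statements of Theorem~\ref{thm:unary} also hold under the assumption
\begin{enumerate}[label=\textup{(\alph*)},start=3]
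\item $\EE\xi=1$ and $\EE(\xi\sqrt{\log\xi})<\infty$.
\end{enumerate}
\end{theorem}

Condition (a) includes every distribution treated in~\cite{DGZ,HSW,KV}. Formula~\eqref{eq:wide} contains the formula of~\cite[Theorem~1.2]{HSW}, and it holds with no relation between $h$ and $n$.

Condition (b) does not require criticality. It holds, for instance, if $\PP(\xi>x)\ge x^{-A}$ for some $A$ and all large $x$. Indeed, $\PP(\xi>K)\le1/K$, so some $j$ with $(K/2)^{1/A}<j\le K$ has $p_j\ge K^{-2}$. Thus all regularly varying tails are covered, including the Cauchy case and the subcritical case with condensation.

Neither of the two moment conditions can be weakened.

\begin{theorem}\label{thm:sharp}
Let $L$ be a function on the nonnegative integers with $L\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\liminf_{j\to\infty}L(j)/\sqrt{\log j}=0$, then there is a critical $\xi$ with $p_1>0$ and $\EE(\xi L(\xi))<\infty$ such that $X_n-c_n$ is not tight for any real sequence $(c_n)$. In particular, statements \textup{(i)--(iv)} of Theorem~\ref{thm:unary} fail.
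\item If $\liminf_{j\to\infty}L(j)/\log j=0$, then there is a critical $\xi$ with $p_1=0$ and $\EE(\xi L(\xi))<\infty$ such that $\PP(X_n\le h)\to0$ along a transitional sequence. In particular, statements \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:nonunary} fail.
\end{enumerate}
\end{theorem}

The two thresholds differ for the following reason. Conditioning on the size tilts the distribution of the small outdegrees. In the critical case, this changes the proportion of leaves to first order, but the proportion of vertices of outdegree $1$ only to second order.

Poisson approximation for rare subtrees was developed by Cai and Devroye~\cite{CD} and in~\cite{KV}. Berzunza Ojeda, Holmgren and Janson~\cite{BHJ} approach fringe trees by conditioning on the outdegrees, as we do here. Our proof of~\eqref{eq:main} follows the idea of Lu and Sz\'ekely~\cite{LS} of pairing the lopsided local lemma of Erd\H{o}s and Spencer~\cite{ES} with a matching upper bound. That upper bound is modelled on the proof of Janson's inequality by Boppana and Spencer~\cite{BS}. Truncation followed by tilting, and weights with long gaps as a source of counterexamples, both appear in~\cite{J}.

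\section{Preliminaries}

\subsection{Basic facts about outdegrees}

Throughout, $\|\cdot\|$ is the $\ell^1$ norm and $(x)_k=x(x-1)\cdots(x-k+1)$. The letters $c$ and $C$ denote positive constants that may change from line to line. The letter $\Theta$ denotes a quantity, possibly random, that lies between two such constants. We write $\PP_n$ and $\EE_n$ when the size of the tree matters.

If $\sum_jm_j=n$ and $\sum_jjm_j=n-1$, there are $(n-1)!/\prod_jm_j!$ plane trees with $m_j$ vertices of outdegree $j$ for each $j$. Hence $T_n$ is uniform given $\hp$, and
\begin{equation}\label{eq:statistic}
\PP_n(N_j=m_j\text{ for all }j)=\frac{(n-1)!}{y_n}\prod_j\frac{w_j^{m_j}}{m_j!}.
\end{equation}
Let $\rho>0$, let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, and put $S_n=\xi_1+\dots+\xi_n$. By~\eqref{eq:statistic}, $\hp$ has the law of the empirical distribution of $\xi_1,\dots,\xi_n$ given $S_n=n-1$.

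For every weight sequence and every $j$, we have $N_j/n\to p_j$ in probability \cite[Theorem~7.11]{J}. Hence $\|\hp-p\|\to0$ in probability.

Suppose that $w_1\neq0$. Deleting a marked vertex of outdegree $1$ and marking its child is a bijection onto the trees of size $n-1$ with a marked vertex. So if an event $E$ depends only on $(N_j)_{j\ne1}$, then
\begin{equation}\label{eq:delete}
\EE_n(N_1\mathbf 1_E)=(n-1)w_1\frac{y_{n-1}}{y_n}\,\PP_{n-1}(E).
\end{equation}

We also need two standard estimates. Let $\tilde\nu$ be the empirical distribution of $m$ independent samples from a distribution $\nu$ on at most $b$ points. Hoeffding's inequality, applied to each subset of these points, gives
\begin{equation}\label{eq:hoeffding}
\PP(\|\tilde\nu-\nu\|\ge x)\le2^be^{-mx^2/2}.
\end{equation}
For nonnegative integers $m_j$ with sum $m$, we have by \cite[Theorem~11.1.4]{CT}
\begin{equation}\label{eq:types}
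\PP(\tilde\nu_j=m_j/m\text{ for all }j)\ge(m+1)^{-b}\exp\Bigl(-\sum_jm_j\log\frac{m_j}{m\nu_j}\Bigr).
\end{equation}

\subsection{The protection number of the root}

For a fixed offspring distribution, the asymptotics of the recursion~\eqref{eq:q} can be found in~\cite{HSW,KV}. We need their dependence on the distribution.

\begin{lemma}\label{lem:root}
Let $\rho>0$. Among the distributions $\pi$ with mean at most $1$ and $\pi_j=0$ for $0<j<r$, there is a ball $U$ around $p$ on which, uniformly,
\[
a_{h+1}(\pi)=\kappa(\pi)\,d(\pi)^{-\ell_h}\bigl(1+O(e^{-ch})\bigr).
\]
Here $\log\kappa(\pi)$ is bounded and continuous, and $\log d(\pi)$ is Lipschitz and at least $c$. If $r=1$, then $d(\pi)=1/\pi_1$. If $r\ge2$, then $\log d(\pi)=-\lim_{h}r^{-h}\log q_{h+1}(\pi)$.
\end{lemma}

\begin{proof}
Choose $U$ so that $\pi_0,\pi_r\ge c$ on it. Then $q_k\le(1-c)^k$, and
\[
q_{k+1}=\pi_rq_k^r(1+e_k),\qquad\text{where }e_k=\pi_r^{-1}\sum_{j>r}\pi_jq_k^{j-r}=O(q_k).
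\]
Since $\pi$ has mean at most $1$, the power series $\sum_{j\ge1}\pi_jx^j$ and $\sum_{j>r}\pi_jx^{j-r}$ are $1$-Lipschitz on $[0,1]$. By induction $|q_k(\pi)-q_k(\pi')|\le k\|\pi-\pi'\|$, and therefore
\[
|e_k(\pi)-e_k(\pi')|\le C(k+1)\|\pi-\pi'\|.
\]

If $r=1$, then $q_k=\pi_1^k\prod_{i<k}(1+e_i)$. The claim follows with $\kappa(\pi)=\pi_1(1-\pi_1)\prod_{i\ge0}(1+e_i)$.

If $r\ge2$, put $\kappa(\pi)=\pi_r^{-1/(r-1)}$ and $z_k=q_k/\kappa(\pi)$, so that $z_{k+1}=z_k^r(1+e_k)$. Define the Lipschitz function
\[
\log d(\pi)=r\log\kappa(\pi)-\sum_{i\ge0}r^{-i}\log(1+e_i).
\]
Iterating gives $\log z_{h+1}=-r^h\log d(\pi)-\sum_{i>h}r^{h-i}\log(1+e_i)$, and the last sum is $O(e^{-ch})$. As $z_k\to0$, we have $d(p)>1$, so $\log d(\pi)\ge c$ after shrinking $U$. Finally, $q_{h+2}\le q_{h+1}^2$ shows that $a_{h+1}=q_{h+1}(1+O(e^{-ch}))$.
\end{proof}

We keep the abbreviations $\kappa=\kappa(p)$ and $d=d(p)$.

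\section{Analysis of trees with prescribed outdegrees}

In this section, constants depend only on the $\varepsilon$ of Theorem~\ref{thm:general}.

\subsection{Patterns and a correlation inequality}

A \emph{vertex set} is a set of $n$ labelled vertices with prescribed outdegrees whose sum is $n-1$. A vertex of outdegree $j$ has $j$ ordered slots. A tree arises by placing distinct vertices in all slots without creating a cycle. By the count preceding~\eqref{eq:statistic}, there are $(n-1)!$ such trees. We choose one uniformly.

A \emph{pattern} is a partial placement without cycles, and it \emph{occurs} if the tree extends it. Contracting a pattern $F$ with $e$ edges identifies the trees in which $F$ occurs with all trees on a vertex set of size $n-e$. Hence
\begin{equation}\label{eq:pattern}
P_F:=\PP(F\text{ occurs})=1/(n-1)_e.
\end{equation}
Let $|F|$ be the number of vertices of $F$. For a family $S$ of patterns, let $Q(S)$ be the probability that $S$ is \emph{avoided}, meaning that none of its members occurs. Let $S_F$ consist of the members of $S$ that share no vertex with $F$.

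\begin{lemma}\label{lem:corr}
Let $F$ be a connected pattern, and let $S$ be a family of connected patterns with $S=S_F$. Then
\begin{equation}\label{eq:neg}
\PP(S\text{ is avoided}\mid F\text{ occurs})\le Q(S).
\end{equation}
If $F$ and all members of $S$ have at most $B$ vertices, where $B^2\le n/4$, then also
\begin{equation}\label{eq:pos}
\PP(S\text{ is avoided}\mid F\text{ occurs})\ge Q(S)-\frac{4|F|}{n}\sum_{G\in S}|G|\,P_G\,Q(S_G).
\end{equation}
\end{lemma}

\begin{proof}
Condition on $F$ and contract it. This gives a uniform tree $T^{(0)}$ on $n-f$ vertices, where $f=|F|-1$. For $0\le i<f$, obtain $T^{(i+1)}$ from $T^{(i)}$ by inserting a new vertex of outdegree $1$ directly above a uniformly chosen vertex. Each $T^{(i)}$ is uniform on its vertex set, and $T^{(f)}$ has $n$ vertices.

By inclusion--exclusion and~\eqref{eq:pattern}, the probability of avoiding $S$ is the same for any two vertex sets of equal size that contain the vertices used by $S$. So $T^{(f)}$ avoids $S$ with probability $Q(S)$. An insertion never creates an occurrence of a member of $S$, and~\eqref{eq:neg} follows.

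Suppose that $T^{(f)}$ avoids $S$ but $T^{(0)}$ does not. Then a single insertion destroys all remaining occurrences. So for some $i<f$ and some $G\in S$, the pattern $G$ occurs in $T^{(i)}$, the tree $T^{(i)}$ avoids $S_G$, and the next insertion is made above a vertex of $G$.

The first of these three events has probability at most $(1+\frac{B}{n-2B})^BP_G\le2P_G$. Given it, the second has probability at most $Q(S_G)$. This follows from~\eqref{eq:neg} applied to $T^{(i)}$, since $T^{(f)}$ avoids $S_G$ whenever $T^{(i)}$ does. The third event is independent of the other two and has probability at most $2|G|/n$. Summing over $i$ and $G$ gives~\eqref{eq:pos}.
\end{proof}

\subsection{Breadth-first words}

Take a vertex set with $n\pi_j$ vertices of outdegree $j$. Put $n_0=n\pi_0$, $b=1-\pi_0$ and $k=h+1\ge2$. We assume for now that $\theta\le1/C$ with $C$ large, so that $n$ is large as well.

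A \emph{word} $\omega$ is a sequence of vertices, possibly with repetitions, in which the last entry is a leaf and no other entry is. Its length is $|\omega|$. Use the first entry as a root, and place the others in the free slots in breadth-first order, treating repeated entries as separate copies. A free slot is always available. The \emph{depth} of $\omega$ is the depth of its last entry. A word of depth $k$ has length at least $k+1$.

Drawing independent uniform vertices until the first leaf appears amounts to a breadth-first search of an unconditioned tree with offspring distribution $\pi$. Therefore
\[
\lambda:=na_k(\pi)=\sum_{\omega\text{ of depth }k}n^{1-|\omega|}.
\]

Let $\cW$ be the set of words of depth $k$ with distinct entries. Each of them is a connected pattern. Each vertex of a tree is the first entry of exactly one occurring word, and the depth of that word is its protection number. A vertex with protection number $j\geq1$ has a child with protection number $j-1$. It follows that
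\[
\PP(X\le h)=Q(\cW).
\]

Put $\beta=(n-n_0)/(n-1)$, so that $b\le\beta\le b^{9/10}$. There are at most $(n-n_0)_{m-1}n_0$ words of length $m$ in $\cW$. A given vertex $z$ lies in at most $(n-n_0)_{m-1}$ of them if it is a leaf, and in at most $(m-1)(n-n_0-1)_{m-2}n_0$ of them otherwise. With~\eqref{eq:pattern}, this gives
\begin{equation}\label{eq:counts}
\sum_{\omega\in\cW,\ |\omega|=m}P_\omega\le n\beta^{m-1},\qquad
\sum_{\omega\in\cW,\ |\omega|=m,\ z\in\omega}P_\omega\le m\beta^{m-2}.
\end{equation}
In particular, with $\lambda^*=\sum_{\omega\in\cW}P_\omega$,
\begin{equation}\label{eq:firstmoment}
\PP(X>h)\le\lambda^*=O(ne^{-ch}).
\end{equation}

Set $\eta=\varepsilon/40$ and
\[
\chi=\sum_{m>k}m^2\beta^{m-2}e^{\eta m}.
\]
For $m\ge3$ we have $\beta^{m-2}\le b^{3m/10}\le b^{m/4}e^{-\varepsilon m/20}$. So $\chi=O(\theta)$, and we may assume that $\chi\le\eta/2$.

Call a word \emph{short} if its length is at most $B=\lceil(3/\varepsilon)\log n\rceil$. The other words contribute $O(1/n)$ to both $\lambda$ and $\lambda^*$. Words with a repeated entry contribute at most $\sum_{m>k}m^2b^{m-2}\le\chi$ to $\lambda$. A short word in $\cW$ has $P_\omega=n^{1-|\omega|}(1+O(B^2/n))$. Hence
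\begin{equation}\label{eq:lambda}
\lambda^*=\lambda+O(\theta(1+\lambda)).
\end{equation}

For $\omega\in\cW$ and $S\subseteq\cW$, define
\[
x_\omega=P_\omega e^{\eta|\omega|},\qquad\sigma(\omega,S)=\sum_{\omega'\in S\setminus S_\omega}x_{\omega'}.
\]
By~\eqref{eq:counts}, $x_\omega\le\chi$ and $\sigma(\omega,S)\le\chi|\omega|$. The same estimate also gives
\begin{equation}\label{eq:longer}
\sigma(\omega,S)\le\chi\quad\text{if no word of $S$ is shorter than $\omega$}.
\end{equation}
The next lemma is the usual induction behind the lopsided local lemma.

\begin{lemma}\label{lem:LLL}
For all $S\subseteq\cW$ and $\omega\in\cW$, we have $Q(S)>0$, $Q(S_\omega)\le e^{2\sigma(\omega,S)}Q(S)$, and
\[
\PP(\omega\text{ occurs}\mid S\text{ is avoided})\le e^{2\sigma(\omega,S)}P_\omega\le x_\omega.
\]
\end{lemma}

\begin{proof}
We use induction on $|S|$; the case $S=\emptyset$ is clear. Add the words $\omega'\in S\setminus S_\omega$ to $S_\omega$ one at a time. By the induction hypothesis, each step multiplies $Q$ by at least $1-x_{\omega'}\ge e^{-2x_{\omega'}}$. This proves the bound on $Q(S_\omega)$, and the choice $\omega\in S$ shows that $Q(S)>0$. By~\eqref{eq:neg}, the conditional probability is at most $P_\omega Q(S_\omega)/Q(S)$. Finally, $2\sigma(\omega,S)\le\eta|\omega|$.
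\end{proof}

\begin{lemma}\label{lem:overlap}
Let $\Delta$ be the expected number of unordered pairs of distinct short words of $\cW$ that both occur and share a vertex. Then
\[
\sum_{\omega\in\cW}P_\omega\sigma(\omega,\cW)\le2\chi\lambda^*\qquad\text{and}\qquad\Delta\le2\chi\lambda^*.
\]
\end{lemma}

\begin{proof}
The first sum is $\sum P_\omega P_{\omega'}e^{\eta|\omega'|}$, taken over ordered pairs that share a vertex. It is at most twice the part with $|\omega'|\ge|\omega|$, and~\eqref{eq:longer} applies to that part.

Now let two distinct occurring words share a vertex. Then the first entry $u$ of one of them, say $\omega'$, is a later entry of the other, say $\omega$. An entry of $\omega$ in the subtree rooted at $u$ has distance at most $k-1$ from $u$. It therefore belongs to $\omega'$ and is not a leaf.

Let $s$ be the number of entries of $\omega$ outside that subtree. They include the last entry of $\omega$ and its $k$ ancestors in $\omega$, so $s>k$. They also include all entries preceding $u$, so there are at most $s$ choices for the position of $u$ in $\omega$. The word $\omega$ is determined by $\omega'$, this position, and the sequence of the $s$ outside entries. There are at most $(nb)^{s-1}n$ such sequences. By~\eqref{eq:pattern}, both words occur with probability $P_{\omega'}/(n-|\omega'|)_s\le2n^{-s}P_{\omega'}$. Thus $\Delta\le\lambda^*\sum_{s>k}2sb^{s-1}\le2\chi\lambda^*$.
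\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

List $\cW$ in order of decreasing length. By Lemma~\ref{lem:LLL} and~\eqref{eq:longer}, a word $\omega$ occurs with conditional probability at most $e^{2\chi}P_\omega$, given that its predecessors are avoided. Since $P_\omega\le\chi$, multiplying the complementary probabilities gives
\begin{equation}\label{eq:lower}
-\log Q(\cW)\le(1+O(\chi))\lambda^*.
\end{equation}

For the opposite bound, call $\omega\in\cW$ \emph{good} if it is short and $\sigma(\omega,\cW)\le1$. By Lemma~\ref{lem:overlap}, the sum of $P_\omega$ over the good words is at least $(1-2\chi)\lambda^*-O(1/n)$. List the good words by decreasing length, and let $S$ be the set of predecessors of a good word $\omega$. Every $\omega'\in S$ satisfies $Q((S_\omega)_{\omega'})\le e^2Q(S_\omega)$ by Lemma~\ref{lem:LLL}. So~\eqref{eq:pos} and~\eqref{eq:counts} yield
\begin{align*}
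\PP(\omega\text{ occurs},\ S_\omega\text{ is avoided})
&\ge P_\omega Q(S_\omega)\Bigl(1-4e^2|\omega|\sum_{m\ge|\omega|}m\beta^{m-1}\Bigr)\\
&\ge P_\omega Q(S_\omega)(1-4e^2\chi).
\end{align*}
For $\omega'\in S\setminus S_\omega$, we apply~\eqref{eq:neg} to the union of $\omega$ and $\omega'$, provided that they can occur together. In any case,
\[
\PP(\omega\text{ and }\omega'\text{ occur},\ S_\omega\text{ is avoided})\le e^2\,\PP(\omega\text{ and }\omega'\text{ occur})\,Q(S_\omega).
\]
Subtracting these terms and using $Q(S)\le Q(S_\omega)$, we obtain
\[
\PP(\omega\text{ occurs}\mid S\text{ is avoided})\ge(1-4e^2\chi)P_\omega-e^2\sum_{\omega'\in S\setminus S_\omega}\PP(\omega\text{ and }\omega'\text{ occur}).
\]
Now sum over the good words, and use $-\log(1-x)\ge x$ and the bound on $\Delta$. This gives
\[
-\log Q(\cW)\ge(1-O(\chi))\lambda^*-O(1/n).
\]
Together with~\eqref{eq:lambda} and~\eqref{eq:lower}, this proves~\eqref{eq:main}.

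When $\theta$ is small,~\eqref{eq:main} implies $\PP(X\le h)=e^{-\lambda}+O(\theta)$. For the uniform statement it remains to consider $n\to\infty$ with $\theta$ bounded below. Then $h$ is bounded and $b$ is bounded below. As $\pi$ has mean less than $1$, some $j$ with $1\le j\le2/b$ has $\pi_j\ge b^2/4$. Words whose entries have outdegrees $j$ and $0$ then show that $a_i(\pi)$ is bounded below for each fixed $i$. Thus $e^{-\lambda}\to0$. Also $\PP(X\le h)\le\PP(X\le h')\to0$, by~\eqref{eq:main} with a sufficiently large constant $h'$.

Finally, $T_n$ is uniform given $\hp$, and $\hp_0\to p_0>0$ in probability. This proves~\eqref{eq:mixture}.\qed

\begin{corollary}\label{cor:cond}
If $\rho>0$, then $\hp\in U$ with high probability, and uniformly in $h\ge1$,
\begin{equation}\label{eq:cond}
\PP(X_n\le h\mid\hp)=\exp\bigl(-\kappa n\,d(\hp)^{-\ell_h}\bigr)+o_\PP(1).
\end{equation}
\end{corollary}

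\begin{proof}
Let $h_0\to\infty$ slowly. For $h\ge h_0$, combine Theorem~\ref{thm:general} and Lemma~\ref{lem:root} with the fact that $e^{-y(1+x)}=e^{-y}+O(|x|)$ uniformly in $y\ge0$ as $x\to0$. The conditional probability and the exponential are both nondecreasing in $h$, and both tend to $0$ at $h=h_0$. This covers smaller $h$.
\end{proof}

\section{Analysis of the outdegree distribution}

From now on $\rho>0$ and $n$ is large. Constants may depend on the weights.

\subsection{Truncation and tilting}

Let $K$ be an integer with $n^{1/4}/2\le K\le2n^{1/4}$. Define
\[
M(t)=\sum_{j\le K}p_je^{t(j-1)},\qquad\Lambda(t)=\log M(t),\qquad\nu^t_j=p_je^{t(j-1)-\Lambda(t)}\quad(0\le j\le K).
\]
The distribution $\nu^t$ has mean $1+\Lambda'(t)$ and variance $\Lambda''(t)$. Let $t^*$ be the point where $\Lambda$ is minimal, and put $I_K=-\Lambda(t^*)$.

We have $t^*\ge0$ because $M'(0)\le0$. For fixed $t>0$, the derivative $M'(t)$ increases with $K$ to $\EE((\xi-1)e^{t(\xi-1)})$. This limit is positive if $\EE\xi=1$, and infinite otherwise, since then $\tau=R$. So $t^*\to0$. As $\PP(\xi>K)\le1/K$, we have
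\begin{equation}\label{eq:crude}
\Lambda(t)\ge-t-2/K\qquad(t\ge0).
\end{equation}
Hence $I_K\to0$.

On the interval $J=[-1,t^*]$, the function $\Lambda$ is decreasing and at most $1$. So for each fixed $j$ with $p_j>0$, the probability $\nu^t_j$ is bounded below on $J$. In particular, $\Lambda''\ge c$ on $J$, and the mean of $\nu^t$ lies in $[c,1]$ there. It follows that
\begin{equation}\label{eq:convex}
\Lambda(t_1)-\Lambda(t_2)\ge c(t_2-t_1)^2\qquad(-1\le t_1\le t_2\le t^*).
\end{equation}
Let $\mu_*$ be the mean of the distribution proportional to $(p_je^{-j})_{j\geq0}$. Then $\mu_*<\EE\xi$, and $\nu^{-1}$ has mean at most $\mu_*$. So every number in $[\mu_*,1]$ is the mean of $\nu^t$ for exactly one $t\in J$.

\begin{lemma}\label{lem:local}
Let $n/2\le m\le n$, let $s$ be a multiple of $D$, and let $t\in J$ be such that $\nu^t$ has mean $s/m$. The probability $P$ that $m$ independent samples from $\nu^t$ have sum $s$ is at least $e^{-C\sqrt n}$. Moreover,
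\begin{equation}\label{eq:change}
\PP(S_m=s,\ \xi_1,\dots,\xi_m\le K)=e^{m\Lambda(t)-t(s-m)}P.
\end{equation}
\end{lemma}

\begin{proof}
The identity follows from the definition of $\nu^t$. For the lower bound, fix a finite set $A$ of positive integers in the support of $p$ with greatest common divisor $D$. Start with $m_j=\lfloor m\nu^t_j\rfloor$. The deficit $s-\sum_jjm_j$ is a multiple of $D$ and at most $K^2$. We remove it by changing the $m_j$ with $j\in A$ by $O(K^2)$. We then change $m_0$ by $O(K^2)$ so that $\sum_jm_j=m$. Since $K^2=O(\sqrt n)$, all $m_j$ remain nonnegative.

In the sum in~\eqref{eq:types}, the terms with $j\in A\cup\{0\}$ are $O(K^2)$ and the others are nonpositive. Hence $P\ge e^{-C\sqrt n}$.
\end{proof}

Let $t^\circ\in J$ be defined by $\Lambda'(t^\circ)=-1/n$. The lemma with $m=n$ and $s=n-1$ gives
\begin{equation}\label{eq:denominator}
\PP(S_n=n-1)\ge\exp(-nI_K-C\sqrt n).
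\end{equation}
Both $p$ and $\hp$ give mass at most $1/K$ to the values above $K$. Merging these values into one point and applying~\eqref{eq:hoeffding}, we get
\begin{equation}\label{eq:conc}
\PP(\|\hp-p\|\ge x+2/K)\le\exp(-nx^2/2+nI_K+C\sqrt n).
\end{equation}
In particular, $\hp$ lies in any fixed ball around $p$, except with exponentially small probability.

Let $m$ be the number of vertices of $T_n$ with outdegree at most $K$, and let $s$ be the sum of their outdegrees. Then $m\ge n(1-1/K)$ and $s<m$. Define the random tilt $\hatt\in J$ by requiring that $\nu^{\hatt}$ has mean $s/m$. If this is impossible, put $\hatt=-1$.

\begin{proposition}\label{prop:tilt}
With high probability, $\nu^{\hatt}$ has mean $s/m$ and $\|\hp-\nu^{\hatt}\|=O(n^{-1/5})$.
\end{proposition}

\begin{proof}
Choose $j_0$ with $\sum_{j\le j_0}jp_j>\mu_*$. With high probability, $s/m\ge\sum_{j\le j_0}j\hp_j>\mu_*$. This proves the first claim.

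Represent $\hp$ by $\xi_1,\dots,\xi_n$ given $S_n=n-1$, and condition on the positions and values of the $\xi_i$ that exceed $K$. This determines $m$, $s$ and $\hatt$. The other variables are then distributed as $m$ independent samples from $\nu^{\hatt}$, conditioned to have sum $s$. Assume $s/m\ge\mu_*$. By~\eqref{eq:hoeffding} and Lemma~\ref{lem:local}, their empirical distribution is within $n^{-1/5}$ of $\nu^{\hatt}$, except with probability at most
\[
2^{K+1}\exp(-mn^{-2/5}/2+C\sqrt n)=o(1).
\]
That empirical distribution is also within $2/K$ of $\hp$.
\end{proof}

\subsection{Comparison of nearby sizes}

Set
\[
Z=\frac{\hp_r}{p_r}\Bigl(\frac{\hp_0}{p_0}\Bigr)^{r-1}.
\]
This random variable is bounded. By Proposition~\ref{prop:tilt}, with high probability
\begin{equation}\label{eq:Z}
Z=e^{-r\Lambda(\hatt)}+O(n^{-1/5}).
\end{equation}
The next lemma shows that a deviation of $Z$ that is not too unlikely at one size becomes typical at a nearby size.

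\begin{lemma}\label{lem:sizes}
Let $k$ be an integer with $(\log n)^5\le k\le2(\log n)^5$. For large $n$ and all real $A$,
\[
\PP_{n-rk}(Z\le A)\;\PP_n\bigl(Z\ge A+(\log n)^{-3}\bigr)\le n^{-3}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:conc}, at an exponentially small cost we may consider only outdegree counts $\mathbf m=(m_j)$ with $m_0,m_r\ge cn$. For counts $\mathbf m$ of size $n$, obtain $\mathbf m^-$ by removing $k$ vertices of outdegree $r$ and $k(r-1)$ leaves. Every vector of counts of size $n-rk$ arises in this way from exactly one $\mathbf m$. We have $Z(\mathbf m^-)=Z(\mathbf m)+O(k/n)$. By~\eqref{eq:statistic},
\[
\frac{\PP_{n-rk}(\mathbf m^-)}{\PP_n(\mathbf m)}=C_1\,(m_r)_k\,(m_0)_{k(r-1)}=C_2\,Z(\mathbf m)^k(1+o(1)),
\]
where $C_1$ and $C_2$ depend on $n$ and $k$ but not on $\mathbf m$.

If $Z(\mathbf m^-)\le A$ and $Z(\tilde{\mathbf m})\ge A+(\log n)^{-3}$, then $Z(\mathbf m)/Z(\tilde{\mathbf m})\le1-c(\log n)^{-3}$. Therefore
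\[
\PP_{n-rk}(\mathbf m^-)\,\PP_n(\tilde{\mathbf m})\le2e^{-c(\log n)^2}\,\PP_n(\mathbf m)\,\PP_{n-rk}(\tilde{\mathbf m}^-).
\]
Summing over all such pairs completes the proof.
\end{proof}

\subsection{The tilt in the critical case}

\begin{lemma}\label{lem:critical}
Let $\EE\xi=1$ and $\delta=\EE(\xi\mathbf 1_{\xi>\sqrt K})+(\log n)^{-2}$. Then $I_K=O(\delta^2)$, and $\Lambda(\hatt)=O(\delta^2)$ with high probability.
\end{lemma}

\begin{proof}
We have $\delta\to0$, $M(0)\ge1-\delta/K$ and $-\delta\le M'(0)\le0$. Put
\[
g(u)=M'(0)-M'(-u)=\sum_{j\le K}p_j(j-1)\bigl(1-e^{-u(j-1)}\bigr).
\]
For $0\le u\le1$ all terms are nonnegative, and
\[
p_0u\le g(u)\le u\bigl(e+\EE(\xi^2\mathbf 1_{\xi\le K})\bigr)\le u(e+\sqrt K+K\delta)\le2K\delta u.
\]
So we may fix $u$ with $g(u)=2\delta$ and $1/K\le u\le2\delta/p_0$.

A termwise comparison gives $M'(u)-M'(0)\ge e^{-u}g(u)\ge\delta$. Hence $t^*\le u$. By convexity, $M(t^*)\ge M(0)-\delta u\ge1-2\delta u$. Thus $I_K\le3\delta u=O(\delta^2)$. Since $n\delta u/\sqrt n\to\infty$, we also get $\PP(S_n=n-1)\ge e^{-4n\delta u}$ from~\eqref{eq:denominator}.

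Next let $Y=\sum_{i\le n}(\xi_i-1)\mathbf 1_{\xi_i\le K}$. By convexity, $M(-u)\le M(0)-uM'(-u)\le M(0)+3\delta u$. Without conditioning, we therefore have
\[
\EE e^{-uY}=\bigl(M(-u)+\PP(\xi>K)\bigr)^n\le e^{3n\delta u},
\]
and so $\PP(Y\le-8\delta n)\le e^{-5n\delta u}$. It follows that $\PP(Y\le-8\delta n\mid S_n=n-1)\to0$.

In the tree, $Y$ equals $s-m$, and this is $m\Lambda'(\hatt)$ with high probability. So $|\Lambda'(\hatt)|\le16\delta$ with high probability. If $\hatt<0$, then $\Lambda''\ge c$ and $\Lambda'(0)\le0$ give $|\hatt|=O(\delta)$, and hence
\[
\Lambda(\hatt)\le\Lambda(0)+|\hatt\,\Lambda'(\hatt)|\le C\delta^2.
\]
If $\hatt\ge0$, then $\Lambda(\hatt)\le0$. In both cases $\Lambda(\hatt)\ge-I_K$.
\end{proof}

\section{The exponential case: $w_1\ne0$}

Here $r=1$ and $Z=N_1/(np_1)$, and~\eqref{eq:cond} becomes
\begin{equation}\label{eq:cond1}
\PP(X_n\le h\mid\hp)=\exp(-\kappa nd^{-h}Z^h)+o_\PP(1).
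\end{equation}

\subsection{Asymptotics of the mean}

Define $G(x,\zeta)=\sum_{h\ge0}(1-e^{-x\zeta^h})$. A standard Mellin transform computation (see~\cite{FGD,PW}) gives
\[
G(x,1/d)=\log_dx+\frac\gamma{\log d}+\frac12+\psi_d(\log_dx)+o(1)\qquad(x\to\infty).
\]
So statement (ii) of Theorem~\ref{thm:unary} says that $\EE X_n=G(\kappa n,p_1)+o(1)$.

\begin{lemma}\label{lem:mean}
We have $\EE X_n=G(\kappa n,p_1)+(\log n)\,\EE\bigl(\Theta\cdot(Z-1)\bigr)+o(1)$.
\end{lemma}

\begin{proof}
The event $\hp\notin U$ has exponentially small probability, and $X_n\le n$, so we may ignore it. For $\hp\in U$, we compare $\PP(X_n\le h\mid\hp)$ with $\exp(-\kappa(\hp)n\hp_1^h)$. Let $h_1=\lfloor c_1\log n\rfloor$, with $c_1$ so small that $na_{h_1+1}\ge\sqrt n$ throughout $U$.

For $h\le h_1$, both quantities are $O(e^{-c\sqrt n})$, by~\eqref{eq:main} and monotonicity. For $h_1<h\le C\log n$, they differ by $O(n^{-c})$, by~\eqref{eq:main} and Lemma~\ref{lem:root}. For $h>C\log n$, both are $1-O(ne^{-ch})$, by~\eqref{eq:firstmoment}. Taking $C$ large and summing over $h$, we obtain
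\[
\EE(X_n\mid\hp)=G(\kappa(\hp)n,\hp_1)+o(1)
\]
uniformly on $U$.

Let $x$ be large and let $\zeta$ lie in a compact subset of $(0,1)$. The terms $x\zeta^he^{-x\zeta^h}$ have order $1$ at $h=\log_{1/\zeta}x+O(1)$, and they decay at least geometrically on both sides. Hence
\[
x\,\frac{\partial G}{\partial x}=\sum_{h}x\zeta^he^{-x\zeta^h}=\Theta,\qquad
\zeta\,\frac{\partial G}{\partial\zeta}=\sum_{h}hx\zeta^he^{-x\zeta^h}=\Theta\log x.
\]
By the first estimate, replacing $\kappa(\hp)$ by $\kappa$ changes the expectation by $o(1)$. By the second, $G(\kappa n,\hp_1)-G(\kappa n,p_1)=\Theta\cdot(Z-1)\log n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unary}}

The first assertion follows from~\eqref{eq:cond1}. By~\eqref{eq:delete} and $p_1=\rho w_1$,
\[
\EE Z=\Bigl(1-\frac1n\Bigr)\frac{y_{n-1}}{\rho y_n}.
\]
So (iv) is equivalent to $\EE Z=1+o(1/\log n)$. We distinguish two cases.

Suppose first that, for every $\varepsilon>0$, we have $\PP(|Z-1|>\varepsilon/\log n)\le2/n$ for all large $n$. Then (iii) holds. As $Z$ is bounded, $\EE|Z-1|=o(1/\log n)$. This gives (iv), and it gives (ii) by Lemma~\ref{lem:mean}. Moreover, $Z^h=1+o_\PP(1)$ uniformly for $h\le2\log_dn$. So~\eqref{eq:cond1} yields (i) in this range, and monotonicity yields it for larger $h$.

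Otherwise, there are an $\varepsilon>0$, a sign, and infinitely many $n$ with $\PP_n(\pm(Z-1)>\varepsilon/\log n)>1/n$. Put $k=\lceil\frac32(\log n)^5\rceil$. For the upper sign, apply Lemma~\ref{lem:sizes} to the sizes $n-k$ and $n$ with $A=1+\varepsilon/(2\log n)$. For the lower sign, apply it to the sizes $n$ and $n+k$ with $A=1-\varepsilon/\log n$. In both cases we obtain infinitely many sizes $n'=n\mp k$ with
\[
\PP_{n'}\Bigl(\pm(Z-1)>\frac{\varepsilon}{3\log n'}\Bigr)\ge1-\frac1{n'}.
\]
So (iii) fails. Along these sizes, $(\log n')\,\EE(Z-1)$ and $(\log n')\,\EE(\Theta\cdot(Z-1))$ stay away from $0$. Hence (iv) and (ii) fail. Finally, for $h=\lfloor\log_dn'\rfloor$ we have $1\le n'd^{-h}\le d$, and $\pm(Z^h-1)\ge c$ with high probability. By~\eqref{eq:cond1}, (i) fails too.\qed

\section{The double-exponential case: $w_1=0$}

\subsection{The effect of the tilt}

\begin{lemma}\label{lem:effect}
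With high probability,
\begin{equation}\label{eq:effect}
\log\frac{d}{d(\hp)}=\Theta\hatt+O(n^{-1/5})\qquad\text{and}\qquad\log\frac{p_0}{\hp_0}=\Theta\hatt+O(n^{-1/5}).
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\nu^0-p\|\le2/K$. By Proposition~\ref{prop:tilt} and the Lipschitz property in Lemma~\ref{lem:root}, it suffices to show that
\[
\log\frac{d(\nu^0)}{d(\nu^t)}=\Theta t\qquad\text{and}\qquad\log\frac{\nu^0_0}{\nu^t_0}=\Theta t
\]
for $t\in J$ with $\nu^t\in U$. The second relation holds because the derivative of $-\log\nu^t_0$ is the mean of $\nu^t$, which lies in $[c,1]$.

The derivative of $\nu_j^t$ is $(j-1-\Lambda'(t))\nu^t_j$. This vector has norm at most $2$, so $\|\nu^t-\nu^0\|\le2|t|$. Hence $\log(d(\nu^0)/d(\nu^t))=O(|t|)$.

For the lower bound, note that the numbers $\eta_k=e^tq_k(\nu^t)$ satisfy
\[
\eta_0=e^t,\qquad\eta_{k+1}=e^{\Lambda(0)-\Lambda(t)}\sum_{j\ge r}\nu^0_j\eta_k^j.
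\]
If $t\ge0$, the prefactor is at least $1$, and induction gives $\eta_k\ge e^{tr^k}q_k(\nu^0)$. Letting $k\to\infty$, we find $\log(d(\nu^0)/d(\nu^t))\ge rt$. If $t\le0$, these inequalities are reversed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonunary}}

Since $d(\hp)\to d$ in probability,
\[
n\,d(\hp)^{-r^h}=n^{1-r^{h-m_n}(1+o_\PP(1))}.
\]
Fix $\varepsilon>0$. By~\eqref{eq:cond}, $\PP(X_n\le h)$ tends to $1$ if $h\ge m_n+\varepsilon$, and to $0$ if $h\le m_n-\varepsilon$. Both concentration statements follow, the first because $|h_n-m_n|\le1/2$.

Along a transitional sequence we have $r^h=\Theta\log n$. By~\eqref{eq:cond} and~\eqref{eq:effect},
\begin{equation}\label{eq:cond2}
\PP(X_n\le h\mid\hp)=\exp\bigl(-\kappa nd^{-r^h}e^{\Theta\hatt\log n}\bigr)+o_\PP(1).
\end{equation}
By~\eqref{eq:effect}, statement (ii) says that $\hatt=o_\PP(1/\log n)$ along transitional sequences. So (ii) implies (i).

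Suppose that (ii) fails, and take $K=\lfloor n^{1/4}\rfloor$. Then there are an $\varepsilon>0$, a sign, and a transitional sequence along which $\PP_n(\pm\hatt\ge\varepsilon/\log n)\ge\varepsilon$. The function $e^{-r\Lambda}$ is increasing on $J$. By~\eqref{eq:convex}, its values at $\pm\varepsilon/\log n$ and at $\pm\varepsilon/(2\log n)$ differ by at least $c(\log n)^{-2}$. Let $A$ be the midpoint of these two values.

Put $k=\lceil\frac32(\log n)^5\rceil$ and $n'=n\mp rk$, and use the same $K$ for $n'$ as for $n$. Lemma~\ref{lem:sizes} for the sizes $n$ and $n'$, together with~\eqref{eq:Z}, shows that
\[
\PP_{n'}\bigl(\pm\hatt\ge\varepsilon/(2\log n)\bigr)\to1.
\]
The pairs $(n',h)$ again form a transitional sequence. By~\eqref{eq:cond2}, the formula in (i) fails along it.\qed

\section{Conditions on the offspring distribution}

In this section $K=\lfloor n^{1/4}\rfloor$.

\subsection{Proof of Theorem~\ref{thm:sufficient}}

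Under (c), the quantity $\delta$ in Lemma~\ref{lem:critical} is $o((\log n)^{-1/2})$. That lemma and~\eqref{eq:Z} give $Z=1+o_\PP(1/\log n)$, which is statement (iii) of Theorem~\ref{thm:unary}.

We next show that (a) and (b) each imply $I_K=o((\log n)^{-2})$. Under (a) we have $\delta=o(1/\log n)$, so Lemma~\ref{lem:critical} applies. Under (b), take $2\le j\le K$ with $p_j>0$, and put $u=\log(1/p_j)/(j-1)$. For $t\ge u$ we have $\Lambda(t)\ge\log p_j+t(j-1)\ge0$. Together with~\eqref{eq:crude}, this gives $I_K\le u+2/K$. Minimising over $j$ proves the claim.

Fix $\varepsilon>0$. For $1\le\ell\le2\log_dn$ and large $n$, the estimate~\eqref{eq:conc} now gives
\begin{equation}\label{eq:strong}
\PP(\|\hp-p\|\ge2\varepsilon/\ell)\le\exp\bigl(-\varepsilon^2n/(3\ell^2)\bigr).
\end{equation}
In particular, $\|\hp-p\|=o_\PP(1/\log n)$. So the equivalent statements of Theorem~\ref{thm:unary} or Theorem~\ref{thm:nonunary} hold.

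It remains to prove~\eqref{eq:wide}. If $\ell_h>2\log_dn$, then $nd^{-\ell_h}\to0$, and the probability tends to $1$ by~\eqref{eq:cond}. Otherwise put $\ell=\ell_h$, which tends to infinity. On the event $\|\hp-p\|<2\varepsilon/\ell$, Lemma~\ref{lem:root} and~\eqref{eq:main} give
\[
\PP(X_n\le h\mid\hp)=\exp\bigl(-\kappa nd^{-\ell}e^{O(\varepsilon)+o(1)}+o(1)\bigr).
\]
The bound~\eqref{eq:strong} on the complementary event is of smaller order than this expression, because $d^{-\ell}=o(\ell^{-2})$ and $n/\ell^2\to\infty$. Taking expectations and letting $\varepsilon\to0$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $\alpha=1/2$ in part (a) and $\alpha=1$ in part (b). Put $k_0=2$ and $\delta_0=1$. By the assumption on $L$, we can choose $k_0<k_1<k_2<\cdots$ so that
\[
\delta_i:=k_{i-1}^3(\log k_i)^{-\alpha}\quad\text{satisfies}\quad\delta_iL(k_i)\le\delta_{i-1}/2\qquad(i\ge1).
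\]
In particular, $\delta_i\le\delta_{i-1}/2$ and $k_{i-1}^3\le\log k_i$. Define
\[
w_0=1+\sum_{i\ge1}\delta_i,\qquad w_2=1,\qquad w_{k_i}=\frac{\delta_i}{k_i-1}\quad(i\ge1).
\]
Let $w_1=1$ in (a) and $w_1=0$ in (b), and let all other weights vanish. Then $\sum_j(j-1)w_j=0$. So $\tau=1$, the variable $\xi$ is critical, and $\EE(\xi L(\xi))<\infty$.

Let $i\to\infty$, and consider sizes with $k_i^{1/3}\le n\le k_i^2$. Then $k_{i-1}\le K<k_i$ and $n<k_{i+1}$. Thus $\Lambda$ depends only on $i$, and
\[
\Delta_i:=-\Lambda'(0)=\Theta\delta_i,\qquad\Lambda''\le k_{i-1}^2.
\]
Let $E$ be the event that some vertex has outdegree $k_i$. Outside $E$, all outdegrees are at most $K$, so $\hatt=t^\circ$. Moreover,
\begin{equation}\label{eq:bigtilt}
t^\circ\ge\frac{\Delta_i-1/n}{k_{i-1}^2}\ge c\,k_{i-1}(\log n)^{-\alpha}.
\end{equation}

\emph{Part (b).} Here $r=2$. Choose the largest $h$ with $d^{2^h}\le k_i/2$, and an odd $n$ within distance $1$ of $d^{2^h}$. These pairs form a transitional sequence with $k_i^{1/3}\le n\le k_i$. The event $E$ is impossible, so $\hatt\log n\to\infty$ by~\eqref{eq:bigtilt}. Now~\eqref{eq:cond2} gives $\PP(X_n\le h)\to0$.

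\emph{Part (a).} Consider the sizes $k_i\le n\le n_i:=\lfloor k_i/\Delta_i\rfloor$. By~\eqref{eq:convex} and~\eqref{eq:bigtilt},
\begin{equation}\label{eq:gain}
\Lambda(t^\circ)\le-c\,k_{i-1}^2/\log n.
\end{equation}
On $E$, we have $1-s/m\ge k_i/(n-1)\ge\Delta_i$, and so $\hatt\le0$. By~\eqref{eq:Z}, apart from an event of probability $o(1)$,
\begin{equation}\label{eq:phases}
Z\le1+O(n^{-1/5})\quad\text{on }E,\qquad Z\ge1+c\,k_{i-1}^2/\log n\quad\text{outside }E.
\end{equation}

We claim that $\PP_n(E)=1/2+o(1)$ for a suitable $n$ in this range. At $n=k_i$ we have $\PP_n(E)=0$. At $n=n_i$, the estimates~\eqref{eq:change} and~\eqref{eq:gain} give
\[
\PP(S_n=n-1,\ \xi_1,\dots,\xi_n\le K)\le e^{1-n/\log n}.
\]
For the same $n$, define $t'$ by $\Lambda'(t')=-k_i/(n-1)$. This value lies between $-\Delta_i-O(1/n)$ and $-\Delta_i$, so $-C/n\le t'\le0$. Hence $\Lambda(t')\ge\Lambda(0)\ge-2/K$. Requiring $\xi_n=k_i$ and applying Lemma~\ref{lem:local} to the other $n-1$ variables, we obtain
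\[
\PP(S_n=n-1)\ge p_{k_i}\exp\bigl((n-1)\Lambda(t')+t'k_i-C\sqrt n\bigr)\ge e^{-Cn^{3/4}}.
\]
Therefore $\PP_{n_i}(E)\to1$. Finally,~\eqref{eq:delete} and the convergence of $N_1/n$ to $p_1$ show that
\[
\PP_{n-1}(E)=\frac{\EE_n(N_1\mathbf 1_E)}{\EE_nN_1}=\PP_n(E)+o(1).
\]
So $\PP_n(E)$ moves from $0$ to $1-o(1)$ in steps of size $o(1)$, and the claim follows.

Along the sizes given by the claim, we combine~\eqref{eq:cond1} with~\eqref{eq:phases}. The event $E$ shows that there is a constant $A$ with $\PP(X_n\le\log_dn+A)\ge1/3$ for large $i$. Its complement shows that $\PP(X_n>\log_dn+A')\ge1/2-o(1)$ for every fixed $A'$. Hence no centring makes $X_n$ tight. Statement (i) of Theorem~\ref{thm:unary} would make $X_n-\log_dn$ tight, so it fails, and with it (ii)--(iv).\qed

\begin{thebibliography}{99}

\bibitem{BHJ} G.~Berzunza Ojeda, C.~Holmgren and S.~Janson, Large fringe trees for random trees with given vertex degrees, arXiv:2604.06012 (2026).

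\bibitem{BS} R.~Boppana and J.~Spencer, A useful elementary correlation inequality, \emph{J. Combin. Theory Ser. A} 50 (1989), 305--307.

\bibitem{CD} X.~S.~Cai and L.~Devroye, A study of large fringe and non-fringe subtrees in conditional Galton--Watson trees, \emph{ALEA} 14 (2017), 579--611.

\bibitem{CS} G.-S.~Cheon and L.~W.~Shapiro, Protected points in ordered trees, \emph{Appl. Math. Lett.} 21 (2008), 516--520.

\bibitem{CT} T.~M.~Cover and J.~A.~Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{DGZ} L.~Devroye, M.~K.~Goh and R.~Y.~Zhao, On the peel number and the leaf-height of Galton--Watson trees, \emph{Combin. Probab. Comput.} 32 (2023); arXiv:2106.14389.

\bibitem{DJ} L.~Devroye and S.~Janson, Protected nodes and fringe subtrees in some random trees, \emph{Electron. Commun. Probab.} 19 (2014), no.~6.

\bibitem{ES} P.~Erd\H{o}s and J.~Spencer, Lopsided Lov\'asz local lemma and Latin transversals, \emph{Discrete Appl. Math.} 30 (1991), 151--154.

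\bibitem{FGD} P.~Flajolet, X.~Gourdon and P.~Dumas, Mellin transforms and asymptotics: harmonic sums, \emph{Theoret. Comput. Sci.} 144 (1995), 3--58.

\bibitem{GGLS} B.~Gittenberger, Z.~Go{\l}\k{e}biewski, I.~Larcher and M.~Sulkowska, Protection numbers in simply generated trees and P\'olya trees, \emph{Appl. Anal. Discrete Math.} 17 (2023).

\bibitem{HP} C.~Heuberger and H.~Prodinger, Protection number in plane trees, \emph{Appl. Anal. Discrete Math.} 11 (2017).

\bibitem{HSW} C.~Heuberger, S.~J.~Selkirk and S.~Wagner, The distribution of the maximum protection number in simply generated trees, \emph{Combin. Probab. Comput.} 33 (2024); arXiv:2305.09427.

\bibitem{J} S.~Janson, Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation, \emph{Probab. Surv.} 9 (2012), 103--252.

\bibitem{KV} I.~Kortchemski and L.~Vetter, Rare subtree patterns in size-conditioned Bienaym\'e trees: Poisson approximation and declumping, arXiv:2607.22291 (2026).

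\bibitem{LS} L.~Lu and L.~A.~Sz\'ekely, A new asymptotic enumeration technique: the Lov\'asz Local Lemma, arXiv:0905.3983 (2009).

\bibitem{MS} V.~J.~Maci\'a and B.~Stufler, Uniform integrability of the distance to the nearest leaf in random trees, arXiv:2606.15339 (2026).

\bibitem{MM} A.~Meir and J.~W.~Moon, On the altitude of nodes in random trees, \emph{Canad. J. Math.} 30 (1978), 997--1015.

\bibitem{PW} H.~Prodinger and S.~Wagner, Bootstrapping and double-exponential limit laws, \emph{Discrete Math. Theor. Comput. Sci.} 17 (2015).

\end{thebibliography}

\end{document}
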